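# Yang–Mills–Higgs Realization of Finite Curvature Black Holes and Linear Stability Analysis

Claude

*Autonomous unpublished manuscript*

## Abstract

Lan, Zhang and Yang obtain regular black hole metrics from a prescribed Ricci scalar, without a matter Lagrangian, and test their axial stability numerically. We realize every bell-shaped Ricci profile, on an arbitrarily large ball, by an exact solution of general relativity with minimally coupled SU(2) Yang–Mills–Higgs matter. The action has two derivatives, smooth positive kinetic couplings and a non-negative potential. There are therefore no ghosts, gradient instabilities or superluminal modes anywhere, including the core. This follows from a general theorem that reconstructs such a theory by quadratures from a static spherical metric with arbitrary horizons. Under one explicit inequality on the profile, we also prove that the exterior has positive canonical energy for all multipoles and both parities, with all matter perturbations included. The inequality holds for the three Ricci models studied by those authors. Stability behind the event horizon is not claimed.

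## 1 Introduction

Regular black hole metrics are easy to write down, and many satisfy the dominant energy condition (DEC) [1,2]. Lan, Zhang and Yang [3] generate them by prescribing a bell-shaped Ricci scalar $R=2\beta(r)$ and integrating for the mass function. They interpret the source as an anisotropic fluid and compute some axial quasinormal modes. This leaves open whether a causal field theory supports such black holes, and whether they withstand general perturbations.

The usual source is nonlinear electrodynamics (NED) [4]. Its solutions can be stable outside the horizon [5], but their cores have angular gradient instabilities [6,7]. Causal NED with a weak-field expansion has no regular charged black holes [8]. De Felice and Tsujikawa added a scalar field and found no stable example in the classes they examined [9]. Bronnikov's reconstruction of arbitrary spherical metrics uses NED and a scalar that may be phantom [10].

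Other sources include scalar triplets with nonlinear kinetic terms [11] and non-minimal or generalized Yang–Mills fields [12]. Black holes with regular charged centres and mode-stable exteriors have recently been reported in [13]. We know of no earlier theorem that realizes general regular metrics, or a prescribed curvature profile, with causal two-derivative matter.

We prove three results.

1. Every smooth static spherical metric obeying two strict inequalities of null-energy type, with suitable fall-off, solves a ghost-free Einstein–Yang–Mills–Higgs theory.
2. Every bell-shaped Ricci profile is realized in this way on an arbitrarily large ball, with a non-negative potential.
3. An explicit inequality on the profile guarantees that the theory can be chosen to make the exterior linearly stable.

The matter is a monopole with $W$-boson hair, as in the singular black holes of [14,15]. As in NED constructions, the couplings are adapted to the solution.

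Sec. 2 gives the reconstruction, Sec. 3 applies it to Ricci profiles, and Sec. 4 proves stability. Sec. 5 discusses the limits of the results. The second variation of the mass is derived in App. A.

## 2 Yang–Mills–Higgs approach to regular black holes

We set $8\pi G=1$ and consider

$$
ds^2=-N^2f\,dt^2+f^{-1}dr^2+r^2d\Omega^2 . \tag{1}
$$

Write $G^\mu{}_\nu=\mathrm{diag}(-\rho,p_r,p_\perp,p_\perp)$ and define

$$
\tau=\frac{N'}{rN},\qquad \nu=\rho+p_\perp,\qquad B=r^4\nu,\qquad V_0=-\tfrac12(p_r+p_\perp).
$$

Then $\rho=(r-rf)'/r^2$, $\rho+p_r=2f\tau$, $R=4V_0+2f\tau$, and

$$
\begin{aligned}
\nu&=\frac{f''}{2}+\frac{1-f}{r^2}+\frac32 rf'\tau+f(2\tau+r\tau'+r^2\tau^2),\\
V_0&=\frac{(r^2-r^2f)''}{4r^2}-\frac34 rf'\tau-\frac f2(4\tau+r\tau'+r^2\tau^2).
\end{aligned}\tag{2}
$$

We call the metric *admissible* if:

1. $f$ and $N>0$ are smooth even functions of $r$, with $f(0)=1$;
2. both are smooth in $1/r$ at infinity and tend to $1$;
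3. $\tau$ and $\nu$ are positive for $r\ge0$, and $r^4\tau$ and $r^4\nu$ have positive limits.

Where $f>0$, positivity of $\tau$ and $\nu$ is the strict null energy condition. The zeros of $f$ are unrestricted. Eq. (2) gives $\nu(0)=2\tau(0)$.

### 2.1 Starting from the action

Let $\mathcal A^a$ be an SU(2) connection with curvature $\mathcal F^a$, and let $\Phi^a=\chi n^a$, $|n|=1$, be a Higgs triplet. We take

$$
\mathcal L=\frac R2-\frac{b(\chi)}4\mathcal F^a_{\mu\nu}\mathcal F^{a\mu\nu}-\frac12(\partial\chi)^2-\frac{h(\chi)}2(Dn)^2-V(\chi). \tag{3}
$$

We call the theory *healthy* if $b$, $h/\chi^2$ and $V$ are smooth and even, $b$ and $h/\chi^2$ are positive, $h/\chi^2=1$ at $\chi=0$, and $V$ is bounded below.

The scalar target metric is then a smooth Riemannian metric on $\mathbb R^3$. In harmonic and Lorenz gauges, all field equations have principal part $g^{\mu\nu}\partial_\mu\partial_\nu$. On any background, therefore, all modes have positive kinetic terms and luminal characteristics. If $V\ge0$, every field configuration obeys the DEC.

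Use the standard monopole ansatz [14,15]

$$
n^a=x^a/r,\qquad \chi=\chi(r),\qquad \mathcal A^a_i=(1-w(r))\,\epsilon_{aij}x^j/r^2,
$$

and put

$$
T=\frac{\chi'^2}2+\frac{bw'^2}{r^2},\qquad U=\frac{b(1-w^2)^2}{2r^4}+\frac{hw^2}{r^2}+V .
$$

The Einstein and Yang–Mills equations are

$$
\tau=T,\qquad \rho=fT+U,\qquad r^2\nu=fbw'^2+\frac{b(1-w^2)^2}{r^2}+hw^2, \tag{4}
$$

$$
N^{-1}(Nfbw')'=hw-\frac{bw(1-w^2)}{r^2}. \tag{5}
$$

Where $\chi'\neq0$, the scalar equation follows from these by the Bianchi identity.

**Theorem 1.** *Every admissible metric solves a healthy theory (3), with matter fields that are smooth at the centre and across all horizons. One can take $V\ge0$ if*

$$
V_0>0\ \text{ for all } r,\qquad V_0(0)>\tau(0),\qquad 0<\lim_{r\to\infty}r^6V_0<\infty. \tag{6}
$$

The next two subsections give the proof.

### 2.2 Starting from the metric

For $w>0$, eliminating $h$ between (4) and (5) gives

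$$
r^2\nu=N^{-1}(Nfb\,ww')'+b(1-w^2)/r^2 . \tag{7}
$$

This can be solved by quadrature, without dividing by $f$. Choose a function $J(r)>0$ and define

$$
\Theta=-\frac{r^2(NfBJ')'}{2NB},\qquad I=\int_r^\infty\frac{-J'}{1+\Theta}\,dx,\qquad \Xi=\frac{r^2J'^2}{4(1+\Theta)(e^I-1)},
$$

$$
w^2=1-e^{-I},\qquad b=B(1+\Theta)e^{I}. \tag{8}
$$

Then $bww'=BJ'/2$ and $b(1-w^2)=B(1+\Theta)$, so (7) holds identically. Also $bw'^2=r^2\nu\,\Xi$. The three equations (4) become

$$
\begin{aligned}
\chi'^2&=2(\tau-\nu\Xi),\\
h&=r^2\nu\left[1-\frac{\Theta}{e^I-1}-\frac{f\Xi}{w^2}\right],\\
V&=V_0+\nu\left[f\Xi+\tfrac12(1+\Theta)e^{-I}-\tfrac12\right].
\end{aligned}\tag{9}
$$

We must choose $J$ so that $b$, $h$ and $\chi'^2$ are positive and the couplings are smooth in $\chi$.

Call a smooth function $v$ on $(0,\infty)$ a *seed* if:

- $v=p/r$ near zero, with $0<p\le1/100$;
- $v$ is smooth in $1/r$ at infinity, with limit $\mu>0$;
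- for all $r>0$,

$$
h_0:=B/r^2+fBv^2-N^{-1}(NfBv)'>0. \tag{10}
$$

Seeds always exist. Fix a smooth $\hat v$ equal to $1/r$ near zero and to $1$ near infinity, and put $v=p\hat v$. Then

$$
\frac{r^2h_0}{B}=1+p^2fr^2\hat v^2-p\,\frac{r^2(NfB\hat v)'}{NB}.
$$

The coefficient of $p^2$ is bounded below and that of $p$ is bounded. Hence (10) holds for small $p$.

Given any seed, let $w_0'=-vw_0$, with $w_0=r^{-p}$ near zero. We choose

$$
J=\eta\,w_0^2\left(1+\zeta_0\frac{r_0^2}{r^2}\right)^{1-p}. \tag{11}
$$

Here $\zeta_0\ge0$ is a smooth cutoff of compact support, equal to $1$ on $[0,r_1]$. The constants $r_1$, $\eta$ and $r_0$ are taken small in this order, with $r_0^2<\min(\eta,pr_1^2)$.

### 2.3 Positivity and smoothness of the couplings

*Outer region, $r\ge r_1$.* Write $\mathcal O(\eta^a)$ for a function which, like each of its derivatives, is bounded by a constant times $\eta^a r^{-n}$ for every $n$. Since $w_0$ decays exponentially,

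$$
J=\eta w_0^2(1+\mathcal O(\eta)),\qquad \frac{\Theta}{J}=1-\frac{r^2h_0}{B}-fr^2v^2+\mathcal O(\eta).
$$

Moreover $I-J=\int_r^\infty J'\Theta/(1+\Theta)\,dx=J\,\mathcal O(\eta)$, so $\Xi/w^2=r^2v^2+\mathcal O(\eta)$. Eqs. (8) and (9) give

$$
w=\sqrt\eta\,w_0(1+\mathcal O(\eta)),\qquad (b,h,V,\chi'^2)=(B,h_0,V_0,2\tau)+\mathcal O(\eta). \tag{12}
$$

As $h_0\to\mu^2B(\infty)>0$, the functions $b$, $h$ and $\chi'^2$ are positive for small $\eta$. So is $V$ when (6) holds.

*Inner region, $r\le r_1$.* Take $r_1$ so small that $v=p/r$, $0<f\le2$ and $\nu\le3\tau$ there. Under (6) we also arrange $V_0>\nu/2$. By (8) and (9), it suffices to show

$$
\Theta\ge0,\qquad I>0,\qquad \frac{\Theta}{e^I-1}\le\frac14,\qquad \frac{\Xi}{w^2}\le\frac14. \tag{13}
$$

Put $q=r_0^2/(r^2+r_0^2)$, $u=-rJ'/J=2p+2(1-p)q$, and $c=\Theta/J$. Since $f=1+O(r^2)$ and $r(NfB)'/(NB)=4+O(r^2)$, we have $c=\frac12(3u-u^2+ru')+O(r^2)$. Explicitly,

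$$
\begin{aligned}
c&=p+(1-p)q+2p(1-p)(1-q)^2+O(r^2),\\
1-c&=(1-p)(1-q)\,[1-2p(1-q)]+O(r^2),
\end{aligned}
$$

uniformly in $r_0$. Now $1-q\ge r^2/(2r_1^2)$. For small $r_1$, therefore, $p/2\le c\le1$ and $0<u\le2$. In particular $J$ is decreasing, and

$$
\frac{dI}{dJ}=\frac1{1+cJ},\qquad \frac{\Xi}{w^2}=\frac{u^2J^2}{4(1+cJ)(e^I-1)(1-e^{-I})}. \tag{14}
$$

On $r_0/\sqrt p\le r\le r_1$ we have $q\le p$, so $u\le4p$ and $c\le5p$. The bound $I\ge2\ln(1+J/4)$ holds at $r_1$, where $I=J(1+O(\eta))$. It propagates inward by (14). Hence

$$
\frac{\Theta}{e^I-1}\le2c\le10p,\qquad \frac{\Xi}{w^2}\le4u^2\le64p^2,
$$

which gives (13).

On $r\le r_0/\sqrt p$, the bound $c\le1$ and (14) give

$$
e^I\ge\Lambda(1+J),\qquad \Lambda=\frac{(1+J_*/4)^2}{1+J_*},\qquad J_*=J(r_0/\sqrt p).
$$

Since $J_*\ge\eta(p/r_0^2)^p$, we have $\Lambda\to\infty$ as $r_0\to0$. For $\Lambda\ge2$, the two ratios in (13) are at most $1/\Lambda$ and $4/(p\Lambda)$. This proves (13) for small $r_0$.

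*The centre.* The functions $r^2J>0$, $u$ and $c$ are smooth and even, with $u(0)=2$ and $c(0)=1$. Thus $I'+2/r$ is smooth and odd, and $e^{-I}/r^2$ is smooth, even and positive. It follows that $(1-w)/r^2$, $b$, $V$, $h/r^2$ and $\chi'^2$ are smooth and even, with $b(0)>0$.

At $r=0$, both $\Xi$ and $\Theta/(e^I-1)$ equal $\lim Je^{-I}$. Using $\nu(0)=2\tau(0)$,

$$
\lim_{r\to0}h/r^2=\nu(0)(1-2\Xi(0))=\chi'(0)^2>0.
$$

Take $\chi(0)=0$ and $\chi'>0$. The inverse $r(\chi)$ is smooth and odd. The couplings are thus smooth and even in $\chi$, and $h/\chi^2\to1$. The fields $\Phi^a$ and $\mathcal A^a_i$ are smooth in Cartesian coordinates. They involve neither $t$ nor $dt$, so they are also smooth across the horizons.

*Infinity.* By (12), $\chi$ is smooth in $1/r$, with a finite limit $\chi_\infty$ and nonzero derivative at $1/r=0$. The couplings are therefore smooth on $[0,\chi_\infty]$, and $b$ and $h$ are positive at $\chi_\infty$. Under (6), $V$ is $(\chi_\infty-\chi)^6$ times a smooth positive function. Extending the couplings beyond $\chi_\infty$ with the same signs proves Theorem 1. ∎

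## 3 Constructions with prescribed Ricci scalar

### 3.1 General bell-shaped functions

The metric of [3] with $R=2\beta$ has $N=1$ and

$$
f_\beta=1-\frac{2m_\beta}{r},\qquad m_\beta=\int_0^r x^2\Big(1-\frac xr\Big)\beta\,dx,\qquad B_\beta=-\int_0^r x^4\beta'\,dx. \tag{15}
$$

We call $\beta$ *bell-shaped* if it is smooth and even, $\beta'<0$ for $r>0$, and both $\beta$ and $rB_\beta'/B_\beta$ tend to zero at infinity. Since $\beta=\int_r^\infty B_\beta'x^{-4}dx$, it follows that $r^4\beta=o(B_\beta)$ and that the mass is finite.

Within our ansatz, $N=1$ would force $T=0$ and trivial fields. We therefore keep the curvature profile and allow a small redshift.

**Theorem 2.** *Let $\beta$ be bell-shaped and $L$ sufficiently large. For all small $\varepsilon>0$ there is an admissible metric $g_\varepsilon$ with $R=2\beta$ on $r\le L$ that solves a healthy theory with $V\ge0$. It has no horizon in $r\ge L$. As $\varepsilon\to0$, $(f,N)\to(f_\beta,1)$ on $[0,L]$ with all derivatives.*

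To prove this, we first adjust the tail. Let $\zeta(r/L)$ decrease smoothly from $1$ to $0$ on $L\le r\le2L$, and put

$$
\tilde\beta=\zeta\beta+(1-\zeta)\,\beta(2L)\,(L/r)^6 .
$$

Then $\tilde\beta>0$, and $\tilde\beta'<0$ for $r>0$. Denote the associated quantities (15) by tildes, and the total mass by $M$. As $L\to\infty$, $M$ tends to the original mass. Hence $\tilde f>0$ on $r\ge L$ for large $L$. On the same range,

$$
0<r\tilde B'\le C\sup_{[L,2L]}(rB_\beta'+r^4\beta)=o(B_\beta(L)),\qquad \tilde B\ge B_\beta(L). \tag{16}
$$

Next set $\tau=\varepsilon\hat\tau$. Here $\hat\tau>0$ is smooth, equals $1$ on $[0,2L]$, and equals $r^{-4}(1+3M/r)$ at large $r$. Put $N=\exp(-\int_r^\infty x\tau\,dx)$. By (2), the equation $R=2\tilde\beta$ on $[0,2L]$ is solved by

$$
f(r)=\tilde f(r)-\varepsilon r^2\int_0^1 y^2(1-y)\big[3xf'(x)+(6+2\varepsilon x^2)f(x)\big]_{x=yr}\,dy .
$$

Integrating the $f'$ term by parts gives a linear Volterra equation with polynomial kernel. Its solution is smooth, even in $r$, and smooth in $\varepsilon$. We join it to $\tilde f$ on $[L,2L]$ using $\zeta$.

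Substitution in (2) now gives

$$
V_0=\frac{\tilde\beta}2+O\big(\varepsilon(1+r)^{-6}\big),\qquad B=\tilde B-2\varepsilon\Big(1+\frac Mr\Big)+O(\varepsilon r^{-2}). \tag{17}
$$

The second formula is used only away from the centre, and both may be differentiated. The coefficient $3M$ in $\hat\tau$ is what cancels the $r^{-5}$ term of $V_0$.

Near the centre, $\nu=\tilde B/r^4+\varepsilon(2+O(r^2))>0$. Elsewhere $\nu>0$ by (17). Thus $g_\varepsilon$ is admissible and satisfies (6) for small $\varepsilon$, and Theorem 1 applies. ∎

### 3.2 Examples

Sec. 4 will require the outermost zero $r_{\rm H}$ of $f_\beta$ to be simple, and

$$
2rB_\beta'\le B_\beta\qquad\text{for } r\ge r_{\rm H}. \tag{18}
$$

Suppose this inequality holds for $r\ge r_*$. Then $B_\beta(x)\le B_\beta(r)\sqrt{x/r}$ for $x\ge r\ge r_*$, so $r^4\beta\le B_\beta/7$ and

$$
(r^2f_\beta')'=(B_\beta-r^4\beta)/r^2>0. \tag{19}
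$$

If also $2m_\beta(r_*)>r_*$, then $r_{\rm H}>r_*$, and (19) makes this zero simple. In the first two examples we use $m_\beta(r)\ge\int_0^\infty x^2(1-x/r)\beta\,dx$.

**Gaussian functions.** For $\beta=Ae^{-y}$ with $y=r^2/s^2$, the inequality reads $e^{-y}(4y^3+y^2+2y+2)\le2$. It holds for $r\ge2.5s$. Since $m_\beta(2.5s)>0.243As^3$, the condition $As^2\ge5.2$ suffices.

**Hyperbolic secant functions.** For $\beta=A\,\mathrm{sech}(r/s)$, use $2e^{-x}-2e^{-3x}\le\mathrm{sech}\,x\le2e^{-x}$. For $r\ge9s$ these bounds give $B_\beta>44As^4$ and $2rB_\beta'<30As^4$. Since $m_\beta(9s)\ge(\pi^3/8-4/3)As^3$, the condition $As^2\ge1.8$ suffices.

**Rational functions.** For $\beta=A/(1+y)$ with $y=r^4/s^4$,

$$
B_\beta=As^4\Big[\ln(1+y)-\frac y{1+y}\Big],\qquad rB_\beta'<4As^4 .
$$

The inequality holds once $\ln(1+y)\ge9$, and so for $r\ge9.5s$. Also

$$
m_\beta\ge As^3\Big[\frac{\pi}{\sqrt8}-\frac sr-\frac{s}{4r}\ln(1+y)\Big],
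$$

which exceeds $0.768As^3$ at $r=9.5s$. The condition $As^2\ge6.2$ suffices.

All three ranges contain the values $A=7$, $s=1$ used in [3].

## 4 Analysis of linear stability

We use the canonical energy criterion of Hollands and Wald [16]; see also [17]. At fixed horizon area, the canonical energy is the second variation of the mass. It is conserved by the linearized equations, so its positivity excludes growing modes. This is the meaning of linear stability here.

Consider a smooth family of solutions of the constraints, with parameter $\lambda$, equal at $\lambda=0$ to the static exterior slice. No symmetry is assumed. The inner boundary has fixed area. As gauge conditions, the boundary is minimal and the slice is maximal.

We assume the usual fall-off. Variations of the metric and of $\chi$ are $O(r^{-1})$. The momenta, $\mathcal F$ and $Dn$ are $O(r^{-2})$. Each derivative gains one power of $1/r$.

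**Theorem 3.** *Let $\beta$ be bell-shaped, with a simple outermost horizon, and let (18) hold. For large $L$ and small $\varepsilon$, the theory in Theorem 2 can be chosen so that every such family satisfies*

$$
\frac{dM}{d\lambda}=0,\qquad \frac{d^2M}{d\lambda^2}\ge0\qquad\text{at }\lambda=0 .
$$

*Equality in the second relation holds only if the first-order perturbation is pure gauge.*

### 4.1 Choice of the hair

From now on $r_{\rm H}$ is the event horizon of $g_\varepsilon$. By (16), the profile $\tilde\beta$ also satisfies (18), and hence (19). Together with (17), this gives, for small $\varepsilon$ and $r\ge r_{\rm H}$,

$$
0\le f<1,\qquad f'>0,\qquad B'>0,\qquad 2r^2f\tau\le\tfrac12 . \tag{20}
$$

The scalar mass term is $\mathcal M=\chi'^2\partial_\chi^2(fT+U)$, where $\partial_\chi$ acts on the couplings. By (12), $\mathcal M=\mathcal M_0+\mathcal O(\eta)$, with

$$
\mathcal M_0=\frac1{2r^4}\Big(B''-\frac{\tau'B'}{2\tau}\Big)+V_0''-\frac{\tau'V_0'}{2\tau}=\frac{2\tilde B'}{r^5}+O(\varepsilon r^{-8}).
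$$

The last step uses (17), $\tilde B'=-r^4\tilde\beta'$ and $\tau'/2\tau=-2/r+O(r^{-2})$. Since $r^3\tilde B'$ is bounded above and below by positive constants, so is $r^8\mathcal M_0$. Condition (18) then yields

$$
\varkappa:=\sup_{r\ge r_{\rm H}}\frac{B'}{\sqrt{r^4B\mathcal M_0}}\le\frac12+O(\varepsilon). \tag{21}
$$

We place the hair near the threshold of the $W$-boson instability found in [14]. Put $P=NB$ and consider

$$
-P^{-1}(Pfw_0')'-w_0/r^2=-\mu^2w_0,\qquad r\ge r_{\rm H}. \tag{22}
$$

The operator on the left has essential spectrum $[0,\infty)$. It has negative spectrum because the coefficient of $r^{-2}$ exceeds the Hardy constant $1/4$. It thus has a positive ground state $w_0$, with $0<\mu<1/r_{\rm H}$.

Finite energy excludes the logarithmic solution at $r_{\rm H}$, so $w_0$ continues smoothly through the horizon. Standard asymptotics at infinity [18] show that $v=-w_0'/w_0$ is smooth in $1/r$ and tends to $\mu$. The flux $Pfw_0'$ vanishes at both ends, and it first decreases and then increases. Hence $v>0$. In the exterior, (10) and (22) give

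$$
h_0=\mu^2B .
$$

To extend $v$ to a seed, replace it by $\zeta_1v$. Here $\zeta_1$ increases from $0$ to $1$ in a thin layer just inside the horizon, where $f<0$ and $v>0$. In this layer

$$
h_0=(1-\zeta_1)\frac B{r^2}+\zeta_1\mu^2B-\zeta_1(1-\zeta_1)fBv^2-\zeta_1'fBv>0 .
$$

Near the centre, add $p/r$ times a cutoff. There $h_0=Br^{-2}(1+O(p))>0$ for small $p$. We use this seed in Theorem 1 and take $\eta$ small after fixing $\varepsilon$.

We need one estimate on $w_0$. Set $x=\mu^2r^2$, $Y=fr^2v^2$ and $X=x+Y$. Let $E$ denote the average over $r\ge r_{\rm H}$ with weight $Pw_0^4/r^2$. Then

$$
E[X^2]\le3,\qquad E[(X-1)^2]\le\tfrac{10}3 . \tag{23}
$$

To prove it, write (22) as $(Pfv)'=P(1+Y-x)/r^2$. Since $P',f'\ge0$, this gives $Y'\le2Y/r+2v(1+Y-x)$. Using also $frv\le\sqrt Y$, we find

$$
\begin{aligned}
(Pfvw_0^4)'&=\frac{Pw_0^4}{r^2}(1-x-3Y),\\
(Pfvw_0^4X)'&\le\frac{Pw_0^4}{r^2}\big(x+3Y-X^2+2X\sqrt Y\big).
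\end{aligned}
$$

Both left sides integrate to zero. The first line gives $E[x+3Y]=1$, so $E[Y]\le1/3\le E[X]$. The second gives $E[X^2]\le1+2\sqrt{E[X^2]/3}$. These imply (23).

### 4.2 Non-spherical perturbations

App. A shows that $2M(\lambda)=2M(0)+\lambda^2(\mathcal K+\mathcal Q)+o(\lambda^2)$. Here $\mathcal K$ is positive definite in the first-order momenta, and $\mathcal Q$ is the form (29). By rotational invariance, $\mathcal Q$ splits according to total angular momentum $j$. We first take $j\ge1$.

In the notation of App. A, the perturbations are $\delta F$ and $k$ for the metric, $\delta\chi=\chi'\xi$ for the scalar, $a$ for the photon and $Z$ for the $W$ field. The subscript $S$ marks components along the sphere. The symbols $\nabla$ and $*$ refer to the unit sphere, and $\langle\cdot\rangle$ is its average.

Write $Z_S=z_+\omega+z_-\bar\omega$. Setting $w=0$ and using the leading terms of (12), the form (29) becomes

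$$
\begin{aligned}
\mathcal Q_0=\int N\Big\langle&\frac{|\nabla\delta F|^2}{4f^2}+r^2\sqrt{2\tau}\,\delta F\,\delta\chi'+\frac{r^2f}2\delta\chi'^2+\frac{|\nabla\delta\chi|^2}2+\frac{r^2f}8|k'|^2\\
&+\frac{r^2\mathcal M_0}2\xi^2-\frac{B'}{r^2}\xi\,{*da_S}+\frac{B}{2r^2}({*da_S})^2+\frac{Bf}2|a_S'-\nabla a_r|^2\\
&+\frac B2\Big[f|Z_S'-DZ_r|^2+\mu^2\big(r^2f|Z_r|^2+|Z_S|^2\big)\Big]\\
&+\frac B{2r^2}\Big[|{*DZ_S}|^2-2|z_+|^2+2|z_-|^2\Big]\Big\rangle dr .
\end{aligned}\tag{24}
$$

The cross term in the first line is absorbed with a uniform margin, by (20) and $\langle|\nabla\delta F|^2\rangle\ge2\langle\delta F^2\rangle$. The same holds in the second line, because $\varkappa<1$.

The coefficients $z_+$ and $z_-$ have spin weights $0$ and $\pm2$. Put $\ell_j=j(j+1)\ge2$. For a suitable choice of phases, each harmonic contributes to the last bracket

$$
\big|\sqrt{\ell_j}\,z_+-\sqrt{\ell_j-2}\,z_-\big|^2-2|z_+|^2+2|z_-|^2=\big|\sqrt{\ell_j-2}\,z_+-\sqrt{\ell_j}\,z_-\big|^2\ge0 .
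$$

This expresses the known fact that only the lowest monopole harmonic is tachyonic [19].

It remains to restore the hair. By (12) and (26), every term of $\mathcal Q-\mathcal Q_0$ is an $\mathcal O(\sqrt\eta)$ coefficient times a product of two entries of the list

$$
\begin{gathered}
\delta F/\sqrt f,\quad \xi,\quad \sqrt f\,\delta\chi',\quad Z_S,\quad \sqrt fZ_r,\quad \sqrt f(Z_S'-DZ_r),\quad {*DZ_S},\\
{*da_S},\quad \sqrt f(a_S'-\nabla a_r),\quad a_S,\quad \sqrt f a_r,\quad k .
\end{gathered}
$$

The form $\mathcal Q_0$ controls each entry in $L^2$, with an inverse power of $r$ as weight. For all but the last three, this is read from (24).

For $a_S$ and $a_r$, use the U(1) gauge $\nabla\cdot a_S=0$. Then

$$
2\langle|a_S|^2\rangle\le\langle({*da_S})^2\rangle,\qquad 2\langle a_r^2\rangle\le\langle|a_S'-\nabla a_r|^2\rangle .
$$

For $k$, the condition $k(\infty)=0$ gives

$$
|k(r)|^2\le\int_r^\infty\frac{dx}{x^2f}\int_{r_{\rm H}}^\infty x^2f|k'|^2dx .
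$$

The first factor has only an integrable logarithmic singularity at $r_{\rm H}$.

Thus $\mathcal Q\ge(1-C\sqrt\eta)\mathcal Q_0$, with $C$ independent of $j$. For small $\eta$, all sectors with $j\ge1$ are positive definite.

### 4.3 Spherical perturbations

For $j=0$, the components $k$, $a_S$ and $Z_r$ vanish. The phase $\alpha$ of $W$ and the component $a_r$ contribute only $bfw^2(\alpha'+a_r)^2$. This is non-negative and vanishes only for pure gauge.

For the modulus, write $\delta w=wz$. Integrating by parts with (5), and eliminating $\delta F$ with (30), we obtain

$$
\begin{aligned}
\mathcal Q=\int N\Big\{&\frac{r^2f}2\delta\chi'^2+\frac{r^2\mathcal M}2\xi^2+bfw^2z'^2+\frac{2b}{r^2}w^4z^2\\
&+2\xi\Big[b'fw'\delta w'+\Big(h'-\frac{b'(1-w^2)}{r^2}\Big)w\,\delta w\Big]\\
&-\frac fr\big(r^2\chi'\delta\chi+2bw'\delta w\big)\big(r^2\chi'\delta\chi'+2bw'\delta w'+b'w'^2\xi\big)\Big\}dr .
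\end{aligned}
$$

The direction $z=\text{const}$ is marginal as $\eta\to0$ and needs its own scaling. Write $\eta z=z_0+\sqrt\eta\,z_1$, with $z_0$ constant and $z_1(2r_{\rm H})=0$. Put $\psi=z_0w_0^2$. The leading form is

$$
\begin{aligned}
\mathcal Q_0=\int N\Big\{&\frac{r^2f}2\delta\chi'^2+Bfw_0^2z_1'^2+\frac{r^2\mathcal M_0}2\xi^2+\frac{2B}{r^2}\psi^2+\frac{2B'}{r^2}(X-1)\xi\psi\\
&-\frac{2f}r\big(r^2\tau\xi-Bv\psi\big)\big(r^2\sqrt{2\tau}\,\delta\chi'+2Bv^2\psi\big)\Big\}dr .
\end{aligned}\tag{25}
$$

Define $\|\xi\|^2=\int Nr^2\mathcal M_0\xi^2dr$ and $\|\psi\|^2=\int NBr^{-2}\psi^2dr$. By Cauchy–Schwarz, (21) and (23), the cross term in the first line is at most $2\varkappa\sqrt{10/3}\,\|\xi\|\|\psi\|$ in size.

In the second line, the $\psi^2$ term is $4fB^2v^3\psi^2/r\ge0$. The terms containing $\delta\chi'$ are bounded below by

$$
-\tfrac14r^2f\delta\chi'^2-16fr^4\tau^3\xi^2-16f\tau B^2v^2\psi^2 .
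$$

The remaining term is $-4frB\tau v^2\xi\psi$. Now $\tau\le C\varepsilon r^{-4}$, $\mathcal M_0\ge r^{-8}/C$, $fr^2v^2\le X$ and $E[X^2]\le3$. The three terms containing $\tau$ therefore integrate to at most $C\varepsilon(\|\xi\|^2+\|\psi\|^2)$ in size. Hence

$$
\begin{aligned}
\mathcal Q_0\ge{}&\int N\Big(\frac{r^2f}4\delta\chi'^2+Bfw_0^2z_1'^2\Big)dr\\
&+\big(\tfrac12-C\varepsilon\big)\|\xi\|^2+(2-C\varepsilon)\|\psi\|^2-2\varkappa\sqrt{\tfrac{10}3}\,\|\xi\|\|\psi\| .
\end{aligned}
$$

This is positive definite for small $\varepsilon$, because $\frac{10}3\varkappa^2\le\frac56+O(\varepsilon)<1$.

Finally,

$$
z_1(r)^2\le\Big|\int_{2r_{\rm H}}^r\frac{dx}{fw_0^2}\Big|\int fw_0^2z_1'^2\,dx .
$$

It follows that $\int r^nw_0^4z_1^2\,dr\le C_n\mathcal Q_0$ for every $n$. Every term of $\mathcal Q-\mathcal Q_0$ carries at least one factor $\sqrt\eta$, and undifferentiated $z_1$ occurs only through $w_0^2z_1$. By (12), therefore, $|\mathcal Q-\mathcal Q_0|\le C\sqrt\eta\,\mathcal Q_0$. Taking $\eta$ small completes the proof of Theorem 3. ∎

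## 5 Conclusion

A regular black hole does not require ghosts, acausal matter or modified gravity. Every admissible metric is supported by a monopole of a healthy Yang–Mills–Higgs theory. Every bell-shaped Ricci profile is realized on an arbitrarily large ball, in a theory that obeys the DEC identically. Condition (18) gives linear stability of the exterior in all sectors, and it covers the three Ricci models of [3].

The Weyl models of [3] cannot be realized with $V\ge0$. Their mass functions vanish both at the centre and at infinity, so their energy density is negative somewhere.

The results have three limitations.

- The couplings depend on the chosen solution and may vary rapidly. We do not obtain a family of regular black holes of variable mass in one theory, and we do not discuss quantum corrections.
- The prescribed profile is altered beyond $r=L$.
- Theorem 3 concerns only the exterior and gives no decay rates. Behind the horizon the equations remain well posed, but instabilities of finite growth rate, including mass inflation [20], are not excluded.

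Theorem 1 allows degenerate inner horizons, so it provides causal theories in which the last question can be studied.

## Appendix A Second variation of the mass

*Coordinates.* We use Geroch's foliation by inverse mean curvature [21], through second order in $\lambda$. The spheres $r=\text{const}$, with mean curvature $H$, must satisfy $rH/(2|dr|)=1$. A radial displacement $\Delta(r)Y_{\ell m}$ changes the left side by

$$
\Big[\Delta'-\frac\Delta r+\frac{\ell(\ell+1)}{2rf}\Delta\Big]Y_{\ell m}.
$$

At each order we thus solve a forward heat equation on the sphere. Its source is bounded at $r_{\rm H}$, because the boundary is minimal, and is $O(1/r)$ at infinity. There is a unique solution that is $O(r-r_{\rm H})$, and it grows at most logarithmically.

Labelling the normal curves by their asymptotic directions gives the spatial metric

$$
F^{-1}dr^2+r^2\gamma,\qquad \det\gamma=\det\Omega,\qquad \gamma\to\Omega\ \text{ as } r\to\infty .
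$$

Write $F=f+\lambda\,\delta F+\dots$ and $\gamma=\Omega+\lambda k+\dots$, with $k$ trace-free. The Hawking mass $m=\frac r2(1-\langle F\rangle)$ equals $r_{\rm H}/2$ at the boundary and tends to $M$.

*Matter.* In the gauge $n=(0,0,1)$, put $W=\mathcal A^1+i\mathcal A^2$. The background has $W=w\omega$, with $\omega=d\theta+i\sin\theta\,d\phi$, and $\mathcal A^3=\cos\theta\,d\phi$. Perturb these by $\lambda Z$ and $\lambda a$. Let $D$ be the background U(1) derivative. Then

$$
\begin{aligned}
\mathcal F^1+i\mathcal F^2&=w'dr\wedge\omega+\lambda(DZ+iw\,a\wedge\omega)+i\lambda^2a\wedge Z,\\
\mathcal F^3&=-(1-w^2)\,\mathrm{vol}_\Omega+\lambda\Big[da+\frac{iw}2(\omega\wedge\bar Z+Z\wedge\bar\omega)\Big]+\frac{i\lambda^2}2Z\wedge\bar Z .
\end{aligned}\tag{26}
$$

The non-kinetic energy density is $FT+U$. With angular norms taken in $\gamma$,

$$
\begin{aligned}
r^2T&=\tfrac12r^2\chi'^2+\tfrac12b\,|\mathcal F_{rS}|^2+\tfrac12hr^2|W_r|^2,\\
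r^2U&=\tfrac12|\nabla\chi|^2+\frac b{2r^2}|{*\mathcal F_{SS}}|^2+\tfrac12h|W_S|^2+r^2V .
\end{aligned}
$$

On the background these reduce to the $T$ and $U$ of Sec. 2.1.

*Constraint.* On a maximal slice the Hamiltonian constraint is $\frac12{}^{(3)}\!R=FT+U+\rho_{\rm kin}$. Here $\rho_{\rm kin}$ is a positive definite quadratic form in the extrinsic curvature, the electric field and the scalar momenta. In our coordinates,

$$
\frac{r^2}2\,{}^{(3)}\!R=K_\gamma-(rF)'-\sqrt F\,\Delta_\gamma F^{-1/2}-\frac{r^2F}8|\gamma'|^2 ,
$$

where $K_\gamma$ is the Gauss curvature. Averaging and using the Gauss–Bonnet theorem,

$$
2m'=\Big\langle r^2(FT+U+\rho_{\rm kin})+\frac14|\nabla\ln F|^2+\frac{r^2F}8|\gamma'|^2\Big\rangle . \tag{27}
$$

Multiply by the background function $N$, use $N'=r\tau N$, and integrate:

$$
2M=N(r_{\rm H})r_{\rm H}+\int N\Big\langle r^2F(T-\tau)+r^2(U+\tau+\rho_{\rm kin})+\frac{|\nabla\ln F|^2}4+\frac{r^2F}8|\gamma'|^2\Big\rangle dr . \tag{28}
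$$

On the background $T=\tau$. By the matter equations, the part of the integrand linear in any variation is

$$
\big[Nf(r^2\chi'\delta\chi+2bw'\delta w)\big]',
$$

where only spherical components contribute. The bracket vanishes at both ends. Hence $dM/d\lambda=0$, and second-order changes of the fields drop out at order $\lambda^2$.

Let $T_n$ and $U_n$ be the terms of degree $n$ in the first-order perturbation. The coefficient of $\lambda^2$ in (28) is the kinetic part $\mathcal K$ plus

$$
\mathcal Q=\int N\Big\langle r^2(fT_2+U_2+\delta F\,T_1)+\frac{|\nabla\delta F|^2}{4f^2}+\frac{r^2f}8|k'|^2\Big\rangle dr . \tag{29}
$$

Stopping the first-order integration at finite $r$ gives

$$
\langle\delta F\rangle=-\frac fr\big(r^2\chi'\delta\chi+2bw'\delta w\big)_{j=0}. \tag{30}
$$
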